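\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathbf G}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}[1]{\langle #1\rangle}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tc}{tc}

\title{A construction of Grothendieck transformations\\ for arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

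\begin{document}
\maketitle

\begin{abstract}
Sch\"urmann proved that a transformation of covariant theories which respects exterior products has a unique extension to a \emph{partial} Grothendieck transformation. This extension is restricted twice: to morphisms with an orientable target, and to a subtheory which is in general unknown.

We remove both restrictions for the bivariant theories of motivic ring spectra, such as higher Chow groups, $G$-theory and algebraic cobordism, taken in all degrees. Our main theorem says that the covariant transformation extends to \emph{all} classes of \emph{all} morphisms \emph{if and only if} two constants, read off from $\A^1$ and $\Gm$, are invertible. The extension is then \emph{unique}. For smooth quasi-projective targets the first constant alone decides, and only the classical part of the theory (e.g.\ Chow groups or $G_0$) is needed. The base is any noetherian ring of finite dimension. The main theorem uses no orientations, no resolution of singularities and no embeddings into smooth schemes. Examples show that its hypotheses cannot be dropped.
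\end{abstract}

\subsection*{Acknowledgements.}
The starting point is Sch\"urmann's theorem \cite[Thm.~2.1]{S}, an abstract form of a construction of Yokura. Behind it stand the uniqueness questions of Fulton and MacPherson \cite[10.9]{FM}. The closest later work known to me is that of Brasselet, Sch\"urmann and Yokura \cite{BSY}, from which Definition~\ref{d:rel} is taken. The bivariant theories used here are due to D\'eglise \cite{D}. He obtains Grothendieck transformations from morphisms of ring spectra, whereas here no such morphism is given.

Several geometric ideas are borrowed: deformation to the normal cone \cite[Ch.~5]{Fu}, Jouanolou's torsor \cite{J}, the quadrics of Asok, Doran and Fasel \cite{ADF}, and the use of deformation spaces as models for suspensions by Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO}.

\section{Motivic bivariant theories}

Fix a noetherian affine scheme $S=pt$ of finite dimension. Let $C$ be the category of separated $S$-schemes of finite type. The proper maps are confined and all fibre squares are independent. (One may also work with quasi-projective schemes throughout, since no construction below leaves that category.) Let $\cS\subset C$ be the category of smooth affine $S$-schemes.

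We use the stable motivic $\infty$-categories $\SH(Y)$ with their six operations \cite{Ay,CD}, and write $[\,,\,]$ for homotopy classes. Besides base change and the projection formula, we need the following properties.
\begin{itemize}
\item \textbf{Localization.} A closed immersion $i$ with open complement $j$ gives a triangle $j_!j^*\to id\to i_*i^*$.
\item \textbf{Purity.} For smooth $q$, the functor $q^*$ has a left adjoint $q_\sharp$, and $q_!=q_\sharp(\Th(-T_q)\otimes-)$. Thom spectra are multiplicative in short exact sequences.
\item \textbf{Homotopy invariance.} If $q$ is a torsor under a vector bundle, then $q^*$ is fully faithful.
\item \textbf{Compactness.} $\SH(Y)$ is compactly generated, with compact unit $\one$. The functors $f^*$ and $f_!$ preserve colimits and compact objects.
\end{itemize}
For $f:X\to Y$ put $\m X_Y:=f_!\one$. Put $\m X:=\m X_S$ and $L:=\m{\A^1}$. For smooth $q:X\to S$ put $X_+:=q_\sharp\one$. If $X$ has an $S$-point, then $X_+$ is the sum of $\one$ and a \emph{reduced part}. The reduced part of $\Gm$ is denoted by $\G$. The objects $L$, $\G$ and $S^1=\one[1]$ are invertible.

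For $A,E\in\SH(S)$ write $E_Y$ for the pull-back to $Y$, and
\[E(A):=[A,E],\qquad E(X\to Y):=[\m X_Y,E_Y].\]
Then $E_*(X)=E(\m X)$, and $E^*(X)=E(X_+)$ for smooth $X$. There are push-downs, pull-backs and products
\[\bullet:E(X\to Y)\times E'(Y\to Z)\to(E\otimes E')(X\to Z),\]
natural in the spectra. The two products around a fibre square differ only by the symmetry of $E\otimes E'$. We suppress such symmetries from the notation.

A \emph{ring spectrum} is a monoid $E$ in the homotopy category, not necessarily commutative. Its groups $E(X\to Y)$ form a bivariant theory \cite[\S1]{D}; commutativity plays no role in the axioms. The exterior product on $E_*$ is a case of the product $\times:E(A)\times E(B)\to E(A\otimes B)$.

We also use the \emph{fundamental classes} of \cite[Thm.~3.3.2]{DJK}. A smooth map $X\to Y$ with trivialized tangent bundle of rank $d$ has a class $\eta:\m X_Y\to L^d$, adjoint to the purity isomorphism. A regular closed immersion with trivialized normal bundle of rank $d$ has a class $\eta:\m X_Y\to L^{-d}$. These classes are compatible with composition and with transversal base change.

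\begin{defi}
Let $E$ be a ring spectrum and $U$ an invertible object. A class $u\in E(U)$ is a \emph{unit} if $u_1\times u$ and $u\times u_2$ are invertible in the ring $E(\one)$ for some $u_1,u_2\in E(U^{-1})$.
\end{defi}
Equivalently, the multiplications $U\otimes E\to E$ and $E\otimes U\to E$ by $u$ are isomorphisms. If two of $u$, $v$, $u\times v$ are units, so is the third.

The restrictions $\m{\PP^1}\to\one$ to $0$ and to $\infty$ agree, since both points lie on the affine line $\PP^1\setminus1$. Hence the restriction $L\to\one$ to a point of $\A^1$ is zero. So the boundary map $b:\one[-1]\to\m{\Gm}$ at the origin is a split monomorphism, and the \emph{residue}
\[\res:E_*(\Gm)\to E(\one[-1]),\qquad \tau\mapsto\tau\circ b,\]
is surjective.

\medskip
From now on $F$ and $H$ are ring spectra, and \emph{$F_*(\A^1)=F(L)$ contains a unit $t$}. We call $F$ \emph{periodic} if $F(\one[-1])$ also contains a unit. We are given homomorphisms
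\[c:F_*(X)\to H_*(X)\qquad(X\in C)\]
which commute with proper push-down and satisfy $c(1)=1$ and $c(x\times y)=c(x)\times c(y)$. Consider two conditions:
\begin{itemize}
\item \textbf{(P)} The class $t':=c(t)$ is a unit.
\item \textbf{(G)} For some $\tau\in F_*(\Gm)$, both $\res(\tau)$ and $\res(c(\tau))$ are units.
\end{itemize}

\begin{ex}\label{e:graded}
For any ring spectrum $E$, the sums $\bigoplus_q\Sigma^{2q,q}E$ and $\bigoplus_{p,q}\Sigma^{p,q}E$ are ring spectra, with sign conventions as in \cite{Du}. Both have a unit $t$, and the second is periodic. The second represents the whole bigraded theory of $E$, and the first its \emph{classical part}. For motivic cohomology over a field of characteristic zero, the covariant theories are the higher Chow groups and the Chow groups, respectively.

If $F$ and $H$ are both of the second kind, they have standard classes $t,\tau$ coming from the sphere spectrum. Write
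\[c(t)=\lambda\cdot t,\qquad \res(c(\tau))=\mu\cdot\res(\tau),\qquad\lambda,\mu\in H_*(pt).\]
Then (P) and (G) together say that $\lambda$ and $\mu$ are invertible (see Lemma~\ref{l:G}). Note that $c$ need not preserve degrees.
\end{ex}

\begin{defi}\label{d:rel}
Classes $\alpha\in F(X\to Y)$ and $\alpha'\in H(X\to Y)$ are \emph{related} if
\begin{equation}\label{eq:rel}
c(g^*\alpha\bullet\beta)=g^*\alpha'\bullet c(\beta)
\end{equation}
for every $g:Z\to Y$ in $C$ and every $\beta\in F_*(Z)$.
\end{defi}
By the bivariant axioms, related pairs are stable under sum, product, push-down and pull-back, and each $x\in F_*(X)$ is related to $c(x)$ \cite[Thm.~5.2]{BSY}. If $X=X_1\sqcup X_2$, the components of a related pair are related, because push-down identifies the groups of $X$ with the direct sums of those of the $X_i$.

\begin{rem}
Sch\"urmann considers targets $Y$ with a class $e_Y$ such that $c(e_Y)$ is a strong orientation. He defines $\gamma(\alpha)$ by $c(\alpha\bullet e_Y)=\gamma(\alpha)\bullet c(e_Y)$ and passes to the largest subtheory $F'$ on which $\gamma$ is a partial Grothendieck transformation. In \cite{BSY} all targets are admitted. There $F$ is replaced by the subtheory $\widetilde F$ of classes having a related class, and $H$ is modified too, since the related class may not be unique. These results hold for abstract bivariant theories, but leave the subtheories undetermined. Below neither $F$ nor $H$ is modified.
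\end{rem}

No compatibility of $c$ with localization sequences or Gysin maps is assumed. The first such compatibility is easy to prove.

\begin{lem}\label{l:open}
Homomorphisms $\delta:F_*\to H_*$ which commute with proper push-down also commute with restriction along open immersions $j:U\to X$.
\end{lem}
\begin{proof}
Let $W=(X\times\PP^1)\setminus((X\setminus U)\times\infty)$, with the closed fibres $i_0:X\to W$ and $i_\infty:U\to W$. The push-downs to $X\times\PP^1$ at $0$ and $\infty$ agree. Restricting to $W$ gives $i_{0*}=i_{\infty*}j^*$. Hence
\[i_{\infty*}\delta j^*=\delta i_{0*}=i_{0*}\delta=i_{\infty*}j^*\delta.\]
Finally $i_{\infty*}$ has a left inverse: restrict to $U\times\PP^1$ and push down to $U$.
\end{proof}

\section{Partial Grothendieck transformations}

We first treat smooth targets, where everything follows from the case of the origin $i:S\to\A^1$. Let $p:\A^1\to S$ be the projection. Since $p^*B=p^!(B\otimes L)$ and $p_!p^!=id$, the map
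\begin{equation}\label{eq:p}
p_!:[A,p^*B]\to[p_!A,B\otimes L]
\end{equation}
is bijective for all $A$ and $B$. Moreover $p_!(\eta_i)$ is an isomorphism, because $p\circ i=id$. So each class in $E(S\to\A^1)$ is $w\circ\eta_i$ for a unique $w\in E(L^{-1})$.

\begin{lem}\label{l:thom}
If (P) holds, there are units $w\in F(L^{-1})$ and $w'\in H(L^{-1})$ such that $\theta=w\circ\eta_i$ and $\theta'=w'\circ\eta_i$ are related. Conversely, (P) holds if $c$ extends to a partial Grothendieck transformation defined on all the groups $F(X\to\A^1)$.
\end{lem}
\begin{proof}
Let $V$ be the total space of $\cO(-1)\oplus\cO(1)$ on $\PP^1$. Map it to $\A^1$ by the linear form $\cO(-1)\to\cO$ which vanishes exactly at $0$. The fibre $V_0=\A^2$ maps to the origin, and $V_\infty=\A^2$ maps by a projection. Over $\A^1$ we have $V\setminus V_0\cong V_\infty\times(\PP^1\setminus0)$. The inclusions $i_0,i_\infty$ of the two fibres give restrictions
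\[r_0:\m V_{\A^1}\to i_*L^2,\qquad r_\infty:\m V_{\A^1}\to p^*L.\]
The fibre of $r_0$ is $\m{V\setminus V_0}_{\A^1}=p^*L^2$. On it $r_\infty$ vanishes, since $L\to\one$ is zero. So $r_\infty=\rho\, r_0$ for some $\rho$.

The Euler sequence gives $\m V\cong\m{\PP^1}\otimes L^2$. Therefore $p_!r_0$ and $p_!r_\infty$ are the same split epimorphism, up to isomorphisms of their targets. By (\ref{eq:p}) the connecting map $i_*L^2\to p^*L^2[1]$ is zero, so $r_0$ is a split epimorphism. Also $p_!\rho$ is an isomorphism, so $\rho=a\circ(L^2\otimes\eta_i)$ for an automorphism $a$ of $L$. Hence, for any ring spectrum $E$ and any $t\in E(L)$, $w\in E(L^{-1})$,
\begin{equation}\label{eq:V}
i_{\infty*}(p^*t)=i_{0*}\bigl((t\times t)\bullet(w\circ\eta_i)\bigr)
\quad\Longleftrightarrow\quad t\circ a=t\times t\times w .
\end{equation}

Assume (P), and define units $w,w'$ by the right-hand equation for $t,t'$. The classes $i_{\infty*}p^*t$ and $i_{\infty*}p^*t'$ are related. The map $i_{0*}$ is injective on $H_*$ after any base change $g:Z\to\A^1$, because $r_0$ splits. So (\ref{eq:V}) gives
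\[t'\times t'\times c(g^*\theta\bullet\beta)=t'\times t'\times(g^*\theta'\bullet c(\beta)),\]
and we cancel $t'\times t'$.

Conversely let $\gamma$ extend $c$. Define $\theta$ as before and write $\gamma(\theta)=w'\circ\eta_i$. As $\theta\bullet t$ is invertible, so is $w'\times t'$. In particular left multiplication by $t'$ is injective. Applying $\gamma$ to the left-hand equation in (\ref{eq:V}) gives $t'\circ a=t'\times t'\times w'$. The automorphism $a$ comes from an automorphism of $\one$, so cancelling $t'$ shows that $t'\times w'$ is invertible.
\end{proof}

\begin{lem}\label{l:imm}
Assume (P). For a closed immersion $Z\to M$ in $\cS$ with trivialized normal bundle of rank $d$, the classes $w^d\circ\eta$ and $w'^d\circ\eta$ are related.
\end{lem}
\begin{proof}
For the origin of $\A^d$ these classes are products of pull-backs of $\theta$ and $\theta'$. In general, lift the basis of the conormal bundle to a map $h:M\to\A^d$. By Nakayama's lemma $Z$ is open and closed in $h^{-1}(0)$, and $h$ is smooth near $Z$. Pull back by $h$ and take the components on $Z$.
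\end{proof}

\begin{thm}\label{t:smooth}
Call a morphism allowable if its target is smooth and quasi-projective. Then $c$ extends to a partial Grothendieck transformation $\gamma$, defined on the whole group $F(X\to Y)$ for every allowable morphism, if and only if (P) holds. The extension is unique, and $\gamma(\alpha)$ is the only class related to $\alpha$.
\end{thm}
\begin{proof}
Necessity is part of Lemma~\ref{l:thom}. Assume (P). We show that each $\alpha\in F(f:X\to Y)$ has exactly one related class.

\textbf{1. $Y$ is affine with trivial tangent bundle of rank $d$.} Let $\pi:Y\to S$ be the projection and $\Delta$ the diagonal of $Y$. The pull-back of $\Delta$ along $f\times id$ is the graph of $f$. For any spectrum $E$ and $\alpha_0\in E(X\to Y)$, commuting the first two factors gives
\[(f\times id)^*\eta_\Delta\bullet\pi^*(\alpha_0\bullet\eta_\pi)=\alpha_0\bullet(\eta_\Delta\bullet\pi^*\eta_\pi).\]
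The last bracket is an automorphism of $\one_Y$, since $pr_2\circ\Delta=id$. Take $E=F\otimes L^{-d}$ and multiply on the left by the unit $w^d$. It follows that every $\alpha$ has the form
\[\alpha=(f\times id)^*(w^d\circ\eta_\Delta)\bullet\pi^*x,\qquad x\in F_*(X).\]
Both factors have related classes, hence so does $\alpha$.

For uniqueness, embed $Y$ in some $\A^n$. The normal bundle is stably trivial, so it is trivial after increasing $n$. For $e=(w^{n-d}\circ\eta)\bullet t^n\in F_*(Y)$, Lemma~\ref{l:imm} gives $c(e)=(w'^{\,n-d}\circ\eta)\bullet t'^n$. The product with this class is a purity isomorphism followed by multiplication by a unit. So $c(e)$ is a strong orientation, and a related class $\alpha'$ is determined by
\begin{equation}\label{eq:e}
\alpha'\bullet c(e)=c(\alpha\bullet e).
\end{equation}

\textbf{2. $Y$ is affine.} Some vector bundle over $Y$ has a total space with trivial tangent bundle of constant rank. Pull $\alpha$ back to it, apply step 1, and restrict to the zero section. Uniqueness holds because this pull-back is injective.

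\textbf{3. The general case.} Choose an affine morphism $Y\to P=\PP^n$. The scheme of rank one projectors of $\cO^{n+1}$ is affine. It is a torsor over $P$ under a subbundle $N$ of $\mathcal End(\cO^{n+1})=\cO^m$. On the total space $N'$ of $\cO^m/N$ we get two $N$-torsors: $M_0=P\times\A^m$, and the pull-back $M_1$ of the scheme of projectors. The scheme $M_1$ is affine. Linear interpolation of their classes in $H^1$ gives an $N$-torsor $M$ over $N'\times\A^1$ with fibres $M_0$ and $M_1$.

By purity, $\m M_{P\times\A^1}$ is pulled back from $P$. Since $p_!(\eta_i)$ is an isomorphism, the fundamental classes of $j=0,1\in\A^1$ induce isomorphisms $\m{M_j}_P\to L^{-1}\otimes\m M_P$. Let $\xi:\m{M_1}_P\to\m{M_0}_P$ be the resulting isomorphism.

For $Z\to P$ put $Z_1=Z\times_PM_1$. The products with $\theta$ and $\theta'$ are bijections from the covariant groups of $Z\times_PM$ to those of $Z\times_PM_j$, and they commute with $c$. Hence composition with $\xi$ commutes with $c$. So the bijections
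\[R:F_*(Z)\to F_*(Z_1),\qquad R(\beta)=(\beta\times t^m)\circ\xi,\]
and their analogues $R'$ for $H,t'$ satisfy $cR=R'c$. They also commute with left multiplication by bivariant classes over $Z$ and their pull-backs to $Z_1$.

Now $Y_1$ is smooth and affine, and pull-back from $Y$ to $Y_1$ is bijective by homotopy invariance. By step 2 there is a unique $\alpha'\in H(X\to Y)$ such that the pull-backs $\alpha_1,\alpha_1'$ are related. For $g:Z\to Y$ we find
\[R'c(g^*\alpha\bullet\beta)=c(g_1^*\alpha_1\bullet R\beta)=g_1^*\alpha_1'\bullet R'c(\beta)=R'(g^*\alpha'\bullet c(\beta)).\]
Thus $\alpha'$ is related to $\alpha$, and it is the only such class.

Put $\gamma(\alpha)=\alpha'$. The stability of related pairs makes $\gamma$ a partial Grothendieck transformation. Any other extension satisfies (\ref{eq:e}) and commutes with the injective pull-backs of steps 2 and 3, so it equals $\gamma$.
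\end{proof}

In particular $F'=F$ in \cite[Thm.~2.1]{S}, when (P) holds and the orientable objects are smooth and quasi-projective. For the rest of this section assume (P). Let $\phi:F^*\to H^*$ be the contravariant part of $\gamma$, a natural ring homomorphism on $\cS$.

\begin{lem}\label{l:quad}
Let $Z=\{h_1=\dots=h_r=0\}\subset M$ with $M\in\cS$, and put
\[W=\{x(x-1)=\textstyle\sum h_iy_i\}\subset M\times\A^{1+r}.\]
Then $W\in\cS$, and there is an injection $E(Z\to M)\to E^*(W)$, natural in $E$, which commutes with partial Grothendieck transformations. Its image is the kernel of restriction to the section $(x,y)=(1,0)$.
\end{lem}
\begin{proof}
The Jacobian criterion shows that $W\to M$ is smooth. Over $Z$ it is the disjoint union of two copies $Z_0,Z_1$ of $Z\times\A^r$, on which $x=0,1$. Over $M\setminus Z$ it is a torsor under a vector bundle on $(M\setminus Z)\times\A^1$. By localization, both maps $(W\setminus Z_j)_+\to M_+$ are isomorphisms.

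Pull back to $W$ and take the component on $Z_0$. This gives
\[E(Z\to M)\cong E(Z_0\to W\setminus Z_1)\cong E(Z_0\to W).\]
Then push down to $E^*(W)$. The localization sequence proves the claim, because $E^*(W)\to E^*(W\setminus Z_0)\cong E^*(M)$ is split surjective for all shifts of $E$.
\end{proof}

For the origin of $\A^1$ we get the quadric $Q=\{x(x-1)=yz\}$. The lemma identifies its reduced part $\Q$ with $L^{-1}$. Since $\gamma(\theta)=\theta'$, \emph{$\phi$ maps a unit of $F(\Q)$ to a unit}.

\begin{lem}\label{l:G}
Condition (G) holds if and only if $\phi$ maps a unit of $F(\G)$ to a unit. It can be tested on any $\tau$ whose residue is a unit.
\end{lem}
\begin{proof}
Purity identifies $\m{\Gm}\to L$ with $(\Gm)_+\otimes L\to L$. So $b$ identifies $\one[-1]$ with $\G\otimes L$. Each $\tau$ is $\alpha\bullet t|_{\Gm}$ for a unique $\alpha\in F^*(\Gm)$, and $c(\tau)=\phi(\alpha)\bullet t'|_{\Gm}$ by Lemma~\ref{l:open}. If $u\in F(\G)$ is the reduced part of $\alpha$, the two residues are $u\times t$ and $\phi(u)\times t'$. The last statement holds because two units of $F(\G)$ differ by an invertible element of $F(\one)$.
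\end{proof}

\section{Extension of contravariant transformations}

In this section $\phi:F^*\to H^*$ is any natural homomorphism of unital rings on $\cS$ which is \emph{nondegenerate}: each of $F(\G)$ and $F(\Q)$ contains a unit which $\phi$ maps to a unit. Fix such a unit $u\in F(\G)$, viewed as a class on $\Gm$ vanishing at $1$, and put $u'=\phi(u)$.

We shall extend $\phi$ to the homotopy category $\SH(S)^c$ of compact objects. As $\phi$ is only a map of groups, it does not formally pass to cofibres. We therefore realize cofibres inside smooth schemes.

For a closed immersion $X\to Y$ with ideal $\mathcal I$, let
\[D(X,Y)=\operatorname{Spec}\cO_Y[z,z^{-1}\mathcal I]\]
be its deformation space. It is functorial in the pair and commutes with products by smooth schemes. If $X,Y\in\cS$, it is affine and smooth over the $z$-line. Its fibres at $0$ and $1$ are then the normal bundle and $Y$.

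\begin{lem}\label{l:def}
For a closed immersion $X\to Y$ in $\cS$ there is a natural split cofibre sequence
\[Y_+\to D(X,Y)_+\to\operatorname{cofib}(X_+\to Y_+)\otimes\G .\]
\end{lem}
\begin{proof}
The square
\begin{equation}\label{eq:square}
\begin{CD}X\times\Gm@>>>Y\times\Gm\\@VVV@VVV\\X\times\A^1@>>>D(X,Y)\end{CD}
\end{equation}
is cocartesian in $\SH(\A^1)$. Indeed, this is trivial over $\Gm$, and over $0$ it is homotopy invariance for the normal bundle. Apply $p_\sharp$ and divide by the fibres at $z=1$. The lower left corner becomes zero, which gives the sequence. It is split by the projection $D(X,Y)\to Y$.
\end{proof}

An \emph{$n$-cube} $X$ is a contravariant functor from the subsets of $\{1,\dots,n\}$ to $\cS$. Let $\tc X\in\SH(S)^c$ be the total cofibre of the $(X_I)_+$. We view an $(n+1)$-cube, in its last direction, as a map $f:X\to Y$ of $n$-cubes. Then $\tc f=\operatorname{cofib}(\tc X\to\tc Y)$.

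\begin{lem}\label{l:cube}
For every $n$-cube $X$, the object $\tc X\otimes\G^n$ is a retract of $W_+$ for some $W\in\cS$. There are homomorphisms $\psi_X:F(\tc X)\to H(\tc X)$, equal to $\phi$ for $n=0$, such that:
\begin{enumerate}
\item[(a)] $\psi$ is natural for maps of $n$-cubes;
\item[(b)] $\psi_{X\times Z}(x\times y)=\psi_X(x)\times\phi(y)$ for $Z\in\cS$ and $y\in F^*(Z)$;
\item[(c)] $\psi_{(\emptyset\to X)}=\psi_X$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$. Given a map $f:X\to Y$ of $n$-cubes, choose a map from $X$ to a cube $V$ of affine spaces such that $X\to Y\times V$ is a closed immersion at every vertex. For instance, embed each $X_J$ in some $\A^{m_J}$ and take $V_I=\prod_{J\subset I}\A^{m_J}$. For the $n$-cube $D=D(X,Y\times V)$, Lemma~\ref{l:def} gives a split cofibre sequence
\[\tc(Y\times V)\to\tc D\to\tc f\otimes\G .\]
This proves the first assertion. It also identifies $F(\tc f\otimes\G)$ with the kernel of pull-back along a map of $n$-cubes, and likewise for $H$. By (a), $\psi_D$ preserves these kernels. So we can define $\psi_f$ by
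\[\psi_D(x\times u)=\psi_f(x)\times u'.\]

Consider a map from $f$ to $\tilde f:\tilde X\to\tilde Y$, with choices $V$ and $\tilde V$. Then $V\times\tilde V$ is another choice for $f$, and there are maps of $n$-cubes
\[D(X,Y\times V)\leftarrow D(X,Y\times V\times\tilde V)\to D(\tilde X,\tilde Y\times\tilde V).\]
They show that $\psi_f$ is independent of $V$ and satisfies (a).

For (b), write $y\times u=u\times y_1$ with $y_1\in F^*(Z)$. Applying $\phi$ gives $\phi(y)\times u'=u'\times\phi(y_1)$. With the same $V$ for $f\times Z$, we get
\begin{align*}
\psi_{f\times Z}(x\times y)\times u'&=\psi_{D\times Z}(x\times u\times y_1)\\
&=\psi_f(x)\times u'\times\phi(y_1)=\psi_f(x)\times\phi(y)\times u'.
\end{align*}
For (c) take $V=S$. Then $D=X\times\Gm$, and (b) applies.
\end{proof}

Let $\cK$ be the category of pointed simplicial presheaves on $\cS$ built from the base point by attaching finitely many cells $X\times\Delta^n$, with $X\in\cS$. It is closed under smash products and mapping cones. So it contains models of $Z_+$, $S^1$, $\G$ and $T:=S^1\otimes\G$. We denote an object of $\cK$ and its suspension spectrum by the same letter. The next lemma collects standard facts.

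\begin{lem}\label{l:zig}
For compact $A$ and large $m$, the object $A\otimes T^m$ is a retract of an object of $\cK$. If $\xi$ is a morphism in $\SH(S)$ between objects of $\cK$, then for large $m$ the morphism $\xi\otimes T^m$ is a composite of maps of $\cK$ and of inverses of maps of $\cK$ which are invertible in $\SH(S)$.
\end{lem}
\begin{proof}
The category $\SH(S)^c$ is the colimit, under $-\otimes T$, of the category of compact motivic $S^1$-spectra \cite[Cor.~2.22]{R}. Motivic $S^1$-spectra are the quotient of the presheaves of spectra on $\cS$ by finite objects expressing $\A^1$-invariance and affine Nisnevich excision \cite[\S\S2.3, 3.3]{AHW}. By Neeman's theorem \cite[Thm.~2.1]{N}, the compact objects of the quotient are the idempotent completion of the Verdier quotient of the compact presheaves. This gives the first claim.

It also writes a suspension of $\xi$ as a fraction $K\to K''\leftarrow K'$ of compact presheaves, where the cone $B$ of $K'\to K''$ vanishes in the quotient. The object $B\oplus B[1]$ is the cone of an idempotent of a finite cell object, hence is itself finite. So replacing $K''$ by $K''\oplus B[1]$ makes it finite. After further suspension, the three objects lie in $\cK$ and both arrows are homotopy classes of maps of simplicial presheaves. By the small object argument, such a class from $K_1$ to $K_2$ is represented by maps $K_1\to K_3\leftarrow K_2$, where $K_3$ arises from $K_2$ by filling finitely many horns.
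\end{proof}

\begin{prop}\label{p:Phi}
A nondegenerate $\phi$ extends uniquely to a natural transformation $\Phi:F\to H$ on $\SH(S)^c$ with $\Phi(x\times y)=\Phi(x)\times\Phi(y)$.
\end{prop}
\begin{proof}
\textbf{1. Objects of $\cK$.} Replacing formal coproducts by disjoint unions turns $K\in\cK$ into a simplicial object $K_\bullet$ of $\cS$. Let $K^{(n)}$ be the $n$-cube $I\mapsto K_{|I|-1}$ given by the face maps, with $K_{-1}=S$. The maps of cubes $(\emptyset\to K^{(n)})\to K^{(n+1)}$ give a sequence of objects $\tc K^{(n)}$, compatible with $\psi$ by (a) and (c).

The colimit of $K^{(n)}$ over the nonempty subsets is the colimit of $K_\bullet$ over $\Delta^{op}_{\le n-1}$ \cite[Lemma~1.2.4.17]{L}. Hence $\operatorname{colim}_n\tc K^{(n)}=S^1\otimes K$. Since this object and all terms are compact, Yoneda's lemma in $\SH(S)^c$ gives
\[E(S^1\otimes K)=\lim_n E(\tc K^{(n)})\]
for every $E$. We obtain maps $\psi_K:F(S^1\otimes K)\to H(S^1\otimes K)$, natural on $\cK$. They satisfy (b), by the maps of cubes $K^{(n)}\times Z\to(K\wedge Z_+)^{(n)}$.

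For $K=S^0$ we have $K^{(1)}=(S\sqcup S\to S)$, and $\tc K^{(1)}\to S^1$ is an isomorphism. Moreover $D(\{0,1\},\A^1)=Q$. So $\Q\cong T$ and $\phi(\sigma\times u)=\psi_{S^0}(\sigma)\times u'$ for $\sigma\in F(S^1)$. By nondegeneracy we can choose $\sigma$ such that $\sigma$ and $\sigma'=\psi_{S^0}(\sigma)$ are units. Define $\Phi$ on $\cK$ by
\[\psi_K(\sigma\times x)=\sigma'\times\Phi(x).\]
It is natural on $\cK$, it satisfies $\Phi(1)=1$, and
\begin{equation}\label{eq:mod}
\Phi(x\times y)=\Phi(x)\times\phi(y)\qquad(y\in F^*(Z),\ Z\in\cS).
\end{equation}
In particular it extends $\phi$.

\textbf{2. Compact objects.} Let $\widetilde Q$ be the double mapping cylinder of
\[\{0,1\}\times\A^1\leftarrow\{0,1\}\times\Gm\to\A^1\times\Gm .\]
By (\ref{eq:square}), $\widetilde Q_+\to Q_+$ is invertible in $\SH(S)$. Contracting the factors $\A^1$ maps $\widetilde Q$ to the unreduced suspension of $\Gm$. Collapsing further gives a map $\widetilde Q_+\to T$ of $\cK$ which is an isomorphism on reduced parts. Through these maps, view a unit $s\in F(T)$ as a class on $Q$. Then $s'=\phi(s)$ is a unit. Naturality and (\ref{eq:mod}) give
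\[\Phi(x\times s)=\Phi(x)\times s'\quad\text{in }H(K\otimes T).\]

If $A\otimes T^m\cong K\in\cK$, define $\Phi$ on $F(A)$ by $\Phi(x\times s^m)=\Phi(x)\times s'^m$. Increasing $m$ changes nothing. By Lemma~\ref{l:zig}, this definition is natural for all morphisms between such objects, and in particular independent of choices. It then extends to their retracts, that is, to all of $\SH(S)^c$. Formula (\ref{eq:mod}) persists: write $y\times s^m=s^m\times y_1$ and compute as in Lemma~\ref{l:cube}(b).

\textbf{3. Products.} Call a compact object $B$ \emph{good} if $\Phi(x\times y)=\Phi(x)\times\Phi(y)$ for all $y\in F(B)$ and all classes $x$ on compact objects. Each $Z_+$ with $Z\in\cS$ is good. Retracts and tensor products of good objects are good.

Suppose that $U$ is good and invertible, and that $v\in F(U)$ and $\Phi(v)$ are units. If $B\otimes U$ is good, then so is $B$, because
\[\Phi(x\times y)\times\Phi(v)=\Phi(x\times y\times v)=\Phi(x)\times\Phi(y)\times\Phi(v).\]
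This cancellation applies to $U=\G$ and $U=T$, and then to $U=S^1$.

For any compact $B$, some $B\otimes T^m$ is a retract of an object $K\in\cK$. By compactness, $S^1\otimes K$ is a retract of some $\tc K^{(n)}$. By Lemma~\ref{l:cube}, $B\otimes T^m\otimes S^1\otimes\G^n$ is therefore a retract of some $W_+$ with $W\in\cS$. Hence $B$ is good.

\textbf{4. Uniqueness.} The objects on which two multiplicative extensions agree include all $W_+$. They are stable under retracts and under the same cancellation. So they exhaust $\SH(S)^c$.
\end{proof}

\section{Existence and uniqueness of bivariant transformations}

\begin{lem}\label{l:biv}
For $\Phi$ as in Proposition~\ref{p:Phi} there is a Grothendieck transformation $\gamma^\Phi:F\to H$ on $C$ with
\begin{equation}\label{eq:gamma}
\gamma^\Phi(x_Y\circ\xi)=\Phi(x)_Y\circ\xi
\end{equation}
for all $A\in\SH(S)^c$, $x\in F(A)$ and $\xi:\m X_Y\to A_Y$. Every class in $F(X\to Y)$ has the form $x_Y\circ\xi$.
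\end{lem}
\begin{proof}
Write $F$ as a filtered colimit of compact objects $A_j$, with structure maps $x_j\in F(A_j)$. As $\m X_Y$ is compact, $F(X\to Y)=\operatorname{colim}A_j(X\to Y)$. The compatible classes $\Phi(x_j)$ define $\gamma^\Phi$. Formula (\ref{eq:gamma}) follows, because each $x$ factors through some $x_j$.

Push-down and pull-back act only on $\xi$. The product of $x\circ\xi$ and $y\circ\zeta$ is $(x\times y)\circ(\xi\bullet\zeta)$. So $\gamma^\Phi$ respects all three operations.
\end{proof}

On $\cS$, the contravariant part of $\gamma^\Phi$ is $\phi$. When $\phi$ comes from $c$, we still have to show that the covariant part is $c$. The next lemma replaces Jouanolou's torsor for schemes which need not be quasi-projective. A different substitute is given in \cite{GK}.

\begin{lem}\label{l:aff}
For every $Z\in C$ there are $D\to Z$ in $C$, an \emph{affine} closed subscheme $J\subset D$ with complement $Z\times O$, where $O=(\A^r\times\Gm)^n$, and a map $\nu:\m O\to\Lambda:=(L^r[-1])^{\otimes n}$, such that
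\[\m J_Z[-1]\to\m{Z\times O}_Z\xrightarrow{\ \nu\ }\Lambda_Z\]
is a split epimorphism. In particular, pull-back from $Z$ to $J$ is injective on all bivariant groups.
\end{lem}
\begin{proof}
Cover $Z$ by affine open sets $U_1,\dots,U_n$, with closed immersions $a_j:U_j\to\A^r$. As $Z$ is separated, the graphs $U_j\to Z\times\A^r$ are closed immersions. Put $D_j=D(U_j,Z\times\A^r)$, with parameter $z_j$. Let $D$ be the fibre product of the $D_j$ over $Z$, and let $J=\{z_1\cdots z_n=0\}$.

The scheme $\{z_j=0\}$ is affine over $Z$ and maps into $U_j$, so it is affine. Thus $J$ is the image of an affine scheme under a finite surjection. It is affine by Chevalley's theorem \cite[6.7.1]{EGA}.

Let $v$ be the coordinate on $\A^r$. The scheme $D_j$ is covered by its parts over $Z\times\Gm$ and over $U_j\times\A^1$. These have the fibre coordinates $v/z_j$ and $(v-a_j)/z_j$. So $D_j$ is a $\mathbb G_a^r$-torsor over $B_j=(Z\times\Gm)\cup(U_j\times\A^1)$, trivialized over $Z\times\Gm$. This identifies $D\setminus J$ with $Z\times O$. It also gives $\m{D_j}_Z=L^r\otimes\m{B_j}_Z$, compatibly with the trivialization.

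The composite
\[\one[-1]\xrightarrow{\ b\ }\m{Z\times\Gm}_Z\to\m{B_j}_Z\]
vanishes over $U_j$. So it factors through $\m{Z\setminus U_j}_Z[-1]$. The tensor product of these $n$ objects is zero, because the $U_j$ cover $Z$. Hence the split monomorphism $(L^r\otimes b)^{\otimes n}:\Lambda\to\m O$, pulled back to $Z$, becomes zero in $\m D_Z$. It therefore lifts to $\m J_Z[-1]$, and any retraction $\nu$ of it will do.

Finally let $q:J\to Z$ be the projection. If $q^*\alpha=0$, then $\alpha\otimes\m J_Z=q_!q^*\alpha=0$. So $\alpha\otimes\Lambda=0$, and $\alpha=0$.
\end{proof}

\begin{prop}\label{p:cov}
Assume (P) and (G). Then the transformation $\phi$ of Section~2 is nondegenerate, and its extension $\Phi$ equals $c$ on $F_*(Z)=F(\m Z)$ for all $Z\in C$.
\end{prop}
\begin{proof}
Nondegeneracy follows from Lemmas~\ref{l:quad} and~\ref{l:G}. By Lemma~\ref{l:quad}, $\gamma^\Phi$ agrees with the transformation of Theorem~\ref{t:smooth} on $F(Z\to\A^n)$ for every closed $Z\subset\A^n$. They also agree on $\theta\bullet t\in F^*(S)$. So $\theta'\bullet\Phi(t)=\theta'\bullet t'$, that is, $\Phi(t)=t'$. Since $F_*(Z)=F(Z\to\A^n)\bullet t^n$, the difference $\delta=c-\Phi$ vanishes on all affine schemes.

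Now let $Z$ be arbitrary and $x\in F_*(Z)$. We use the notation of Lemma~\ref{l:aff}. Choose a unit $\ell\in F(\Lambda)$ and put $y=x\times(\ell\circ\nu)\in F_*(D\setminus J)$. As $O$ is affine,
\[\delta(y)=\delta(x)\times(\Phi(\ell)\circ\nu).\]
Here $\Phi(\ell)$ is a unit, since $\Phi$ is multiplicative. By Lemma~\ref{l:aff}, it suffices to prove that the boundary of $\delta(y)$ in $H(\m J[-1])$ is zero.

Consider $W=(D\times\A^1)\setminus(J\times0)$, with its boundary map $\partial:E_*(W)\to E(\m J[-1])$ and its closed subschemes
\[k_1:(D\setminus J)\times0\to W,\qquad k_2:J\times\Gm\to W.\]
The composite $\partial k_{1*}$ is the boundary map of $J\subset D$. The composite $\partial k_{2*}$ is induced by $\m J\otimes b$, so it is surjective. Choose $y_2$ with $\partial(k_{1*}y-k_{2*}y_2)=0$. Then $k_{1*}y-k_{2*}y_2$ extends to $D\times\A^1$. By Lemma~\ref{l:open}, so does its image under $\delta$. This image is $k_{1*}\delta(y)$, because $J\times\Gm$ is affine. Hence $\partial k_{1*}\delta(y)=0$.
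\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
Let $S$ be a noetherian affine scheme of finite dimension. Let $F,H$ be ring spectra over $S$, with $F$ periodic. Let $c:F_*\to H_*$ be a natural transformation of the covariant theories which preserves $1$ and exterior products.

Then $c$ extends to a Grothendieck transformation
\[\gamma:F(X\to Y)\to H(X\to Y),\]
for all morphisms of separated $S$-schemes of finite type and with all fibre squares independent, if and only if (P) and (G) hold. The extension is unique.
\end{thm}
\begin{proof}
\textbf{1. Existence.} Under (P) and (G), the transformation $\gamma^\Phi$ extends $c$, by Lemma~\ref{l:biv} and Proposition~\ref{p:cov}.

\textbf{2. Uniqueness.} Assume (P) and (G), and let $\gamma$ be any extension. By Lemma~\ref{l:aff} it suffices to compare $\gamma$ with $\gamma^\Phi$ over an affine target $\pi:Y\to S$.

Take $Y$ as a new base. The maps $\gamma:F(X\to Y)\to H(X\to Y)$ form a transformation of the covariant theories of $F_Y$ and $H_Y$, which preserves $1$ and exterior products. It satisfies (P) and (G), by pull-back from $S$. By the uniqueness in Theorem~\ref{t:smooth}, the associated transformation on smooth affine $Y$-schemes is the contravariant part of $\gamma$. Propositions~\ref{p:Phi} and~\ref{p:cov} over $Y$ give a multiplicative transformation $\Phi^Y$ on $\SH(Y)^c$. It agrees with $\gamma$ on all the objects $\m X_Y$, and on the cohomology of smooth affine $Y$-schemes.

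The rules $x\mapsto\Phi^Y(x_Y)$ and $x\mapsto\Phi(x)_Y$ are multiplicative transformations on $\SH(S)^c$ from $F$ to the ring spectrum $\pi_*H_Y$. In particular they preserve units. They agree on $\cS$, since $\gamma$ commutes with pull-back. So they are equal by Proposition~\ref{p:Phi}. For a class written as in Lemma~\ref{l:biv} we get
\[\gamma(x_Y\circ\xi)=\Phi^Y(x_Y\circ\xi)=\Phi^Y(x_Y)\circ\xi=\Phi(x)_Y\circ\xi=\gamma^\Phi(x_Y\circ\xi).\]

\textbf{3. Necessity.} Let $\gamma$ extend $c$. Then (P) holds by Lemma~\ref{l:thom}. The push-down of $\theta\in F(S\to\A^1)=F(S\to\PP^1)$ is a unit $s$ in the reduced cohomology of $\PP^1$, and $\gamma(s)$ is a unit too.

Let $N$ be the triangle obtained by gluing three affine lines at their points $0$ and $1$. Localization gives Mayer--Vietoris for closed covers. Hence $E^*(N\times X)=E((\one\oplus S^1)\otimes X_+)$ for smooth $X$. The three maps
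\[(a,z)\mapsto[az:1],\qquad[z:a],\qquad[a:1-a]\]
on the sides glue to a map $h:N\times\Gm\to\PP^1$. The first two contract $\Gm$ inside the two standard charts, and the third is independent of $z$. So on the summand $S^1\otimes\G$, the map $h$ induces the standard isomorphism with the reduced part of $\PP^1=\A^1\cup_{\Gm}\A^1$.

The component of $h^*s$ on this summand is therefore a unit. Since $F$ is periodic and $\G\cong L^{-1}[-1]$, there is a unit $u\in F(\G)$. We can write the component both as $\sigma_1\times u$ and as $u\times\sigma_2$, with $\sigma_j\in F(S^1)\subset F^*(N)$. The projection onto the summand is a combination of pull-backs, so it commutes with $\gamma$. Thus $\gamma(\sigma_1)\times\phi(u)$ and $\phi(u)\times\gamma(\sigma_2)$ are units. So $\phi(u)$ is a unit, and (G) follows from Lemma~\ref{l:G}.
\end{proof}

\begin{rem}
Under (P) and (G), each $\alpha$ is related to $\gamma(\alpha)$. So the subtheories $F'$ of \cite{S} and $\widetilde F$ of \cite{BSY} are all of $F$. The theorem also answers the uniqueness question of \cite[10.9]{FM} for these theories: a unital Grothendieck transformation from a periodic $F$ is determined by its covariant part.
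\end{rem}

\section{Examples}

\begin{ex}[Riemann--Roch formulas are automatic]
Let $F$ and $H$ be the bigraded theories of oriented ring spectra, and let the constants $\lambda,\mu$ of Example~\ref{e:graded} be invertible. A smooth map $f:X\to Y$ of possibly singular schemes has a strong orientation $[f]$ in both theories \cite{D}. So $\gamma[f]=td_f\bullet[f]$ for a unique class $td_f\in H^*(X)$, compatible with base change. The Verdier--Riemann--Roch formula follows:
\[c(f^!\beta)=td_f\cap f^!c(\beta)\qquad(\beta\in F_*(Y)).\]
In \cite[\S3]{S}, formulas of this kind are the input used to place classes in $F'$. Here they follow from push-downs and exterior products.
\end{ex}

\begin{ex}[Classical parts]
Over a field of characteristic zero, $G_0$ and the Chow groups with integral, rational or mod $p$ coefficients are covariant theories of ring spectra with the unit $t=[\A^1]$. The Baum--Fulton--MacPherson transformation, the Adams operation $\psi_j$ with $j$ inverted, and the total Steenrod operation all respect exterior products \cite[\S3]{S}. They send $[\A^1]$ to an invertible multiple of itself. So Theorem~\ref{t:smooth} gives $F'=F$ over smooth quasi-projective targets in all these cases, without reference to their constructions.
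\end{ex}

The remaining examples mark the limits of Theorem~\ref{t:main}. The base is $\mathbb C$, and $H\ZZ$ is the motivic cohomology spectrum.

\begin{ex}[(G) does not follow from (P)]
Let $F=H=\bigoplus_{p,q}\Sigma^{p,q}H\ZZ$, so that
\[F_*(X)=\bigoplus_{j\in\ZZ,\ n\ge0}CH_j(X,n).\]
For an integer $\mu$, let $c$ be multiplication by $\mu^n$ on $CH_j(X,n)$. It respects push-downs and exterior products, and it fixes all fundamental classes. So it extends over all smooth quasi-projective targets. The class $\tau$ lies in $CH_0(\Gm,1)$, so the two constants are $1$ and $\mu$. Hence $c$ extends to all morphisms exactly when $\mu=\pm1$. For $\mu=2$, a restriction on the targets is unavoidable.
\end{ex}

\begin{ex}[Uniqueness fails without periodicity]
Let $E=\bigoplus_q\Sigma^{2q,q}H\ZZ$, and let $F=H=E\oplus E[1]$ be the trivial square-zero extension. Since $CH_j(X,-1)=0$, we have $F_*=E_*$. So the identity of $F$ and the ring endomorphism which kills $E[1]$ induce the same covariant transformation. Their Grothendieck transformations differ on the triangle $N$, because $F^*(N)$ contains $[S^1,E[1]]=\ZZ$.
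\end{ex}

\begin{ex}[Abstract bivariant theories]
Neither theorem holds for arbitrary bivariant theories. Take the simple theory of constructible functions \cite[\S3]{S} and MacPherson's transformation to homology. An extension would send the indicator function of $0\in\A^1$ to a class in $H^*(\A^1)$ which restricts to $1$ at the origin and to $0$ at other points. No such class exists. For such theories a subtheory $F'$ remains necessary, and we do not determine it.
\end{ex}

\end{document}
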